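\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\QP}{\mathcal{QP}}
\newcommand{\D}{\mathcal D}
\newcommand{\Grd}{\widetilde{\mathrm{Gr}}{}^{\mathrm{ad}}}
\newcommand{\Gra}{\mathrm{Gr}^{\mathrm{ad}}}
\newcommand{\Grr}{\mathrm{Gr}^{\mathrm{rat}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Adelic Grassmannians for finite dimensional algebras]
{A short proof of the Horozov--Yakimov classification for the adelic Grassmannian of a finite dimensional algebra}
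\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adelic Grassmannian, Darboux transformations, finite dimensional algebras, quasipolynomials}
\subjclass[2020]{Primary 14M15; Secondary 16S32, 37K35}

\begin{abstract}
Horozov and Yakimov classified the bispectral Darboux transformations of $\exp(xz)$ with values in a finite dimensional complex algebra $R$ by certain free $R$-modules of quasipolynomials. We give a short proof of their theorem. Initial values at a single point show simultaneously that the kernel of the transforming operator is free, nondegenerate and a direct summand. An adelic basis is then obtained from an arbitrary basis by deleting terms, and in such a basis the exponentials cancel from the formula for the operator. Neither the classification of meromorphic factorizations nor the structure theory of projective modules is needed. We also reprove their description of the fibers of the normalization map, after specifying a choice of bases on which it depends, and their embedding $\Gra(R)\hookrightarrow\Grr(R)$.
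\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bispectrality and Darboux transformations}
The bispectral problem of Duistermaat and Gr\"unbaum \cite{DG} concerns functions $\Phi(x,z)$ which are eigenfunctions of a differential operator in each of the two variables. Wilson \cite{Wi1} showed that its scalar solutions of rank one are parametrized by the adelic Grassmannian, a subset of the rational Grassmannian of Segal and Wilson \cite{SW}. Bakalov, Horozov and Yakimov \cite{BHY} identified these solutions with the normalized bispectral Darboux transformations of $\exp(xz)$. Matrix versions were studied by Wilson \cite{Wi2} and by Geiger, Horozov and Yakimov \cite{GHY}.

Horozov and Yakimov \cite{HY} extended the theory to every finite dimensional algebra. Our purpose is to give a simpler proof of their main classification, Theorem A below. Their Theorems B and C build on it, and we include proofs of those as well.

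\subsection{The classification theorem}
Let $R$ be a finite dimensional complex algebra, and fix a decomposition $1=e_1+\dots+e_m$ into primitive orthogonal idempotents. Write $\D(R)=R(x)[\partial]$ for the algebra of differential operators with rational $R$-valued coefficients. The \textbf{decorated adelic Grassmannian} $\Grd(R)$ consists of the functions
\[
\Phi(x,z)=P(x,\partial)\exp(xz),
\]
where $P\in\D(R)$ is monic and $L=QP$ for some $Q\in\D(R)$ and some monic $L\in R[\partial]$. The function $\Phi$ determines $P$. We put $V_\Phi:=\ker P$, the kernel being taken in the $R$-valued meromorphic functions on $\C$.

The quasipolynomials form a right $R$-module
\[
\QP(R):=\bigoplus_{\alpha\in\C}R[x]\exp(\alpha x).
\]
A free submodule with basis $F_1,\dots,F_l$ is \emph{nondegenerate} if the Wronski matrix
\[
W:=\big(F_j^{(k-1)}\big)_{k,j=1}^l
\]
has a meromorphic inverse (see \cite{EGR} and \cite[\S3.2]{HY}). A change of basis multiplies $W$ on the right by an element of $GL_l(R)$, so the choice of basis is irrelevant.

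\begin{thmA}[Horozov--Yakimov]
The map $\Phi\mapsto V_\Phi$ is a bijection from $\Grd(R)$ onto the set of free right submodules $V\subset\QP(R)$ of finite rank such that
\begin{enumerate}
\item[(i)] $V$ is nondegenerate, and
\item[(ii)] $V$ has a basis of the form
\begin{equation}\label{adelic}
F_j=\sum_{i=1}^m p_{ij}(x)\exp(\alpha_{ij}x)e_i,\qquad
p_{ij}\in R[x],\ \ \alpha_{ij}\in\C,\ \ 1\le j\le l.
\end{equation}
\end{enumerate}
Each such $V$ is a direct summand of $\QP(R)$. The corresponding $P$ is the only monic operator of order $\rank_RV$ with kernel $V$.

For every free right submodule $V\subset\QP(R)$ of finite rank, nondegenerate or not, \textup{(ii)} is equivalent to each of the following:
\begin{enumerate}
\item[(iii)] $V=\bigoplus_{k=1}^n p_k(x)\exp(\alpha_kx)e_{i_k}R$ for some $p_k\in R[x]$, $\alpha_k\in\C$, $1\le i_k\le m$;
\item[(iv)] $V=\bigoplus_{\alpha\in\C}\big(V\cap R[x]\exp(\alpha x)\big)$.
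\end{enumerate}
\end{thmA}

Exponents and indices may repeat. We call a basis of the form \eqref{adelic} \emph{adelic}.

The only earlier proof that we know of is the one in \cite{HY}. It first reduces to a scalar $L$ by describing the regular elements of $R[x]$ (\S\S2.3, 4.1 there). It then classifies the factorizations of meromorphic operators on a domain, as \cite{GHY} does for matrices, and splits off $\ker P$ by proving that $\ker Q$ is free (\S3). Next it singles out the rational factors among the meromorphic ones (\S\S4.2--4.3). Finally it assembles an adelic basis from the classification of indecomposable projective modules and a Krull--Schmidt count of multiplicities (\S4.4).

We replace these stages by three observations.
\begin{enumerate}
\item The initial value map at a point $x_0$ is defined on all of $\QP(R)$, and it maps $V_\Phi$ isomorphically onto $R^l$ if $x_0$ is not a pole of $P$. Freeness, nondegeneracy and an explicit direct complement can all be read off from this.
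\item Under condition (iv), \emph{every} basis becomes adelic after some of its terms are deleted.
\item For an adelic basis, $W$ is a polynomial matrix times a diagonal exponential matrix. Hence $P$ can be written down over $R(x)$ from the start.
\end{enumerate}
Apart from linear algebra, the proof uses only the existence and uniqueness theorem for linear differential equations and the fact that $e_iRe_i$ is a local ring.

Several ingredients are borrowed. Initial values are used for local kernels in \cite{GHY} and \cite[\S3.2]{HY}, and the splitting in (1) is an analog of the big cell condition of \cite{SW}. Observation (2) is an application of the exchange step from the usual proof of the Krull--Schmidt theorem. The cancellation of exponentials in (3) is familiar from the scalar case \cite{Wi1}, and fundamental matrices of this shape occur in Halphen's theorem \cite{GUW}. Formula \eqref{P} is the operator of Etingof, Gelfand and Retakh \cite{EGR} with the exponentials removed. The division with remainder that follows it appears in \cite[\S3.1]{HY}, where it proves a case of a theorem of Kasman \cite{K}. Lemma~\ref{graded} is taken from \cite[\S4.3]{HY}.

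\subsection{Normalization and the rational Grassmannian}
Let $T:=\C e_1\oplus\dots\oplus\C e_m$, and let $G$ be the set of monic polynomials in $T[z]$. The elements of $G$ commute, are invertible in $R(z)$, and are products of factors $z-\gamma$ with $\gamma\in T$. If $\Phi\in\Grd(R)$ and $h\in G$, then
\[
\Phi h=P\,h(\partial)\exp(xz)\in\Grd(R),
\]
since $Ph(\partial)$ right-divides $Lh(\partial)$. This function is a \emph{successor} of $\Phi$ if $\deg h\ge1$, and an \emph{immediate successor} if $\deg h=1$.

Choose an adelic basis \eqref{adelic} in each $V_\Phi$, and set
\[
g_\Phi(z):=\sum_{i=1}^m\prod_{j=1}^l(z-\alpha_{ij})\,e_i\in G,\qquad
\pi(\Phi):=\Phi\,g_\Phi^{-1}.
\]
The \textbf{adelic Grassmannian} $\Gra(R)$ is the image of $\pi$. We call the choice of bases \emph{compatible} if $g_{\Phi h}=g_\Phi h$ for all $\Phi$ and all $h\in G$.

For $u\in R[x]$ put
\[
\phi_0(u):=\int_0^xu(t)\,dt,\qquad
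\phi_a(u):=\sum_{k\ge0}(-1)^ka^{-k-1}u^{(k)}\quad(a\in\C\setminus\{0\}),
\]
so that $(\partial+a)\phi_a(u)=u$ for all $a\in\C$. For $\gamma=\sum\gamma_ie_i\in T$, we obtain a right inverse $I_\gamma$ of $\partial-\gamma$ on $\QP(R)$ by setting
\[
I_\gamma\big(u\exp(\alpha x)\big):=\Big(\sum_{i=1}^m e_i\,\phi_{\alpha-\gamma_i}(u)\Big)\exp(\alpha x).
\]
The sum in parentheses is denoted by $F_{A_\alpha}(u)$ in \cite[\S4.5]{HY}, where the sign $(-1)^k$ is misprinted.

\begin{thmB}
\leavevmode
\begin{enumerate}
\item[(0)] A compatible choice of bases exists. If the modules $e_iR$ are pairwise nonisomorphic, then $g_\Phi$ does not depend on the basis, so every choice is compatible.
\item[(1)] For a compatible choice, $\pi(\Phi)=\pi(\Psi)$ if and only if $\Phi$ and $\Psi$ have a common successor.
\item[(2)] The immediate successors $\Phi\cdot(z-\gamma)$ of $\Phi$ are parametrized by $\gamma\in T\cong\C^m$. If $V_\Phi$ is written as in \textup{(iii)}, then
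\[
V_{\Phi\cdot(z-\gamma)}=\bigoplus_{i=1}^m\exp(\gamma_ix)e_iR\ \oplus\
\bigoplus_{k=1}^nI_\gamma\big(p_k(x)\exp(\alpha_kx)e_{i_k}\big)R.
\]
\end{enumerate}
\end{thmB}

\begin{remark}
Parts (1) and (2) are Theorem B of \cite{HY}, where the choice of bases is left implicit. The choice matters already for $R=M_2(\C)$; see Example~\ref{matrix}. Nothing is lost by requiring compatibility. Indeed, the conclusion of (1) gives $\Phi hg_{\Phi h}^{-1}=\Phi g_\Phi^{-1}$, and one can cancel $\Phi$ because $\Phi\exp(-xz)$ is a monic polynomial in $z$.
\end{remark}

The \textbf{rational Grassmannian} $\Grr(R)$ consists of the free left $R$-submodules $M\subset R(z)$ for which there are nonzero $q,\theta\in\C[z]$ such that
\begin{enumerate}
\item[(a)] $qR[z]\subseteq M\subseteq\theta^{-1}R[z]$;
\item[(b)] $M/qR[z]$ is a direct summand of $\theta^{-1}R[z]/qR[z]$, and $\theta^{-1}R[z]/M$ is free of rank $\deg\theta$.
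\end{enumerate}
Let $\langle\cdot,\cdot\rangle\colon R[z]\times\QP(R)\to R$ be the pairing with $\langle p,x^n\exp(\alpha x)r\rangle=p^{(n)}(\alpha)r$ for $r\in R$. Denote by $V^\perp\subseteq R[z]$ the orthogonal complement of $V\subseteq\QP(R)$.

\begin{thmC}[Horozov--Yakimov]
For any choice of adelic bases, $\widetilde\iota(\Phi):=V_\Phi^\perp g_\Phi^{-1}$ lies in $\Grr(R)$, and $\widetilde\iota=\iota\circ\pi$ for an injective map $\iota\colon\Gra(R)\hookrightarrow\Grr(R)$.
\end{thmC}

\subsection{Organization of the paper}
Section~\ref{s2} states the textbook facts that we use and proves observation (2). Theorem A is proved in Section~\ref{s3}, Theorem B in Section~\ref{s4}, and Theorem C in Section~\ref{s5}. Section~\ref{s6} gives two examples.

\subsection{Terminology and notation}
Algebras are associative and unital, and $\partial=d/dx$. The elements of $R[x]\exp(\alpha x)$ are called \emph{homogeneous} of exponent $\alpha$. A submodule of $\QP(R)$ is \emph{graded} if it satisfies (iv), that is, if it contains the homogeneous components of its elements. For $S\in\D(R)$ we write $K(S):=\ker S\cap\QP(R)$.

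\section{Background and graded modules of quasipolynomials}\label{s2}
We list the standard facts needed for Theorem A and then show how to make the generators of a graded module homogeneous.

\subsection{Three standard facts}
\begin{enumerate}
\item[(F1)] Let $P$ be a monic operator of order $l$ with $R$-valued coefficients holomorphic at $x_0$. The right $R$-linear map
\[
J^l_{x_0}\colon f\mapsto\big(f(x_0),f'(x_0),\dots,f^{(l-1)}(x_0)\big)^t
\]
sends the germs at $x_0$ of holomorphic solutions of $Pf=0$ bijectively onto $R^l$. This is the existence and uniqueness theorem for linear systems \cite[Ch.~3]{CL}.
\item[(F2)] In a finite dimensional algebra over a field, an element $w$ is invertible if $wy=0$ implies $y=0$. (Left multiplication by $w$ is then onto, so $wv=1$ for some $v$, and $w(vw-1)=0$.)
\item[(F3)] For a primitive idempotent $e\in R$, the algebra $eRe$ is local: its nonunits form a proper ideal \cite[\S I.4]{ASS}.
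\end{enumerate}

\subsection{Homogeneous frames}

\begin{lemma}\label{graded}
The module $K(S)$ is graded for every $S\in\D(R)$.
\end{lemma}
\begin{proof}
Multiply $S$ on the left by a scalar common denominator of its coefficients. The kernel is unchanged, and the new operator maps each $R[x]\exp(\alpha x)$ to itself.
\end{proof}

\begin{definition}
A \emph{frame} of a right $R$-module $V$, with labels $i_1,\dots,i_n$, is a sequence of elements $v_k=v_ke_{i_k}$ of $V$ such that the following map is bijective:
\begin{equation}\label{frame}
e_{i_1}R\oplus\dots\oplus e_{i_n}R\to V,\qquad(r_1,\dots,r_n)\mapsto\sum_kv_kr_k .
\end{equation}
\end{definition}

Since $R=\bigoplus_ie_iR$, a basis $F_1,\dots,F_l$ is the same thing as a frame in which every label occurs $l$ times. The correspondence is $v_{ij}=F_je_i$, $F_j=\sum_iv_{ij}$. The basis is adelic exactly when all $v_{ij}$ are homogeneous.

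\begin{lemma}\label{delete}
Let $v_1,\dots,v_n$ be a frame of a graded submodule $V\subseteq\QP(R)$. One can replace each $v_k$ by one of its homogeneous components so as to obtain a frame with the same labels.
\end{lemma}
\begin{proof}
We make the replacements one at a time, so it suffices to treat $v_1$. Put $e=e_{i_1}$, and let $\lambda\colon V\to eR$ be the first coordinate in \eqref{frame}. The homogeneous components $w_\alpha$ of $v_1$ lie in $V$ and satisfy $w_\alpha e=w_\alpha$. Hence
\[
e=\lambda(v_1)=\sum_\alpha\lambda(w_\alpha),\qquad\lambda(w_\alpha)\in eRe.
\]
By (F3), some $w_\alpha$ has coordinates $(u_1,\dots,u_n)$ with $u_1$ a unit of $eRe$. Replacing $v_1$ by this $w_\alpha$ precomposes \eqref{frame} with the triangular map
\[
(r_1,\dots,r_n)\mapsto(u_1r_1,\ r_2+u_2r_1,\ \dots,\ r_n+u_nr_1),
\]
which is bijective.
\end{proof}

\section{The classification of the points of $\Grd(R)$}\label{s3}
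This section proves Theorem A. We compare conditions (ii)--(iv), and then pass from operators to modules and back.

\subsection{Proof of Theorem A, part I: conditions (ii)--(iv)}
Let $V$ be free of finite rank. An adelic basis gives $V=\bigoplus_{i,j}F_je_iR$, so (ii) implies (iii). A module spanned by homogeneous elements is graded, so (iii) implies (iv). Lemma~\ref{delete}, applied to the frame of any basis, shows that (iv) implies (ii).

\subsection{Proof of Theorem A, part II: from operators to modules}\label{forward}
Let $\Phi=P\exp(xz)\in\Grd(R)$, with $P$ of order $l$ and $L=QP$ as in the definition. The germs of holomorphic solutions of $Lf=0$ at any point form a finite dimensional space by (F1). This space is stable under $\partial$, since $L$ has constant coefficients. It is therefore killed by $q(\partial)$ for some nonzero $q\in\C[z]$, and so it consists of germs of quasipolynomials.

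In particular, every local solution of $Pf=0$ extends to a quasipolynomial, which solves the equation on all of $\C$ by analytic continuation. Thus $V_\Phi=K(P)$, and this module is graded by Lemma~\ref{graded}. Moreover, if $x_0$ is not a pole of the coefficients of $P$, then (F1) says that
\[
J^l_{x_0}\colon\QP(R)\to R^l\quad\text{restricts to an isomorphism}\quad V_\Phi\xrightarrow{\ \sim\ }R^l .
\]
Consequently $V_\Phi$ is free of rank $l$, and
\begin{equation}\label{split}
\QP(R)=V_\Phi\oplus\ker J^l_{x_0}.
\end{equation}
The preimage of the standard basis of $R^l$ has $W(x_0)=1$. So $W(x)$ is invertible near $x_0$, and a meromorphic matrix $Y$ with $WY=0$ must vanish. By (F2), applied over the field of meromorphic functions, $V_\Phi$ is nondegenerate. We have shown that $V_\Phi$ is a direct summand satisfying (i) and (iv), hence also (ii).

\subsection{Proof of Theorem A, part III: from modules to operators}
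Let $V$ be nondegenerate with adelic basis \eqref{adelic}. We first note that
\begin{equation}\label{low}
\text{an operator of order less than $l$ which kills $V$ is zero,}
\end{equation}
because its row of coefficients $b$ satisfies $bW=0$. Hence at most one monic operator of order $l$ kills $V$. Together with \S\ref{forward}, this proves the uniqueness statement and the injectivity of $\Phi\mapsto V_\Phi$.

To construct the operator, write $F_j=p_j\exp(a_jx)$, where $p_j=\sum_ip_{ij}e_i$ and $a_j=\sum_i\alpha_{ij}e_i$. Since $(p\exp(ax))'=(p'+pa)\exp(ax)$ for $p\in R[x]$ and $a\in R$, we have
\[
W=UE,\qquad\big(F_1^{(l)},\dots,F_l^{(l)}\big)=uE,\qquad
E:=\diag\big(\exp(a_1x),\dots,\exp(a_lx)\big),
\]
where the matrix $U$ and the row $u$ have entries in $R[x]$. The matrix $U=WE^{-1}$ is not a zero divisor, so it is invertible in $M_l(R(x))$ by (F2), applied over $\C(x)$. The monic operator
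\begin{equation}\label{P}
P:=\partial^l-uU^{-1}(1,\partial,\dots,\partial^{l-1})^t
\end{equation}
therefore belongs to $\D(R)$. It kills $V$, since $(PF_1,\dots,PF_l)=uE-uU^{-1}UE=0$.

Choose a monic $q\in\C[z]$ such that $q(\partial)$ kills the quasipolynomials $F_1,\dots,F_l$. Divide $q(\partial)$ on the right by the monic operator $P$ in $\D(R)$. The remainder kills $V$, so it vanishes by \eqref{low}. Thus $\Phi:=P\exp(xz)$ lies in $\Grd(R)$. Finally, $V\subseteq V_\Phi$, and by \S\ref{forward} both spaces have dimension $l\dim_\C R$. Hence $V=V_\Phi$, and Theorem A is proved. \qed

\section{The fibers of $\pi\colon\Grd(R)\twoheadrightarrow\Gra(R)$}\label{s4}
We now prove Theorem B. The existence of a compatible choice comes from dividing $\Phi$ by its largest right factor in $T[z]$. Only part (0) needs the Krull--Schmidt theorem \cite[\S I.4]{ASS}: a finite dimensional module is a direct sum of indecomposable ones, which are unique up to order and isomorphism.

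\subsection{Right factors with constant coefficients}
To a homogeneous frame with labels $i_k$ and exponents $\alpha_k$ we attach the \emph{polynomial}
\[
\sum_{i=1}^m\ \prod_{k:\,i_k=i}(z-\alpha_k)\,e_i\in T[z].
\]
For the frame of the chosen adelic basis of $V_\Phi$ this is $g_\Phi$.

\begin{lemma}\label{integrate}
Let $c=\sum_ic_ie_i$, where the $c_i\in\C[z]$ are monic, possibly of different degrees.
\begin{enumerate}
\item[(a)] The functions $x^k\exp(\alpha x)e_i$, where $k\geq0$ is less than the multiplicity of $\alpha$ as a root of $c_i$, form a frame of $\ker c(\partial)$. Its polynomial is $c$.
\item[(b)] On $\QP(R)$, the operator $c(\partial)$ has a right inverse $I$ which is right $R$-linear and preserves exponents. For every such $I$ and every $S\in\D(R)$,
\[
K\big(S\,c(\partial)\big)=\ker c(\partial)\oplus I\big(K(S)\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The equation $c(\partial)f=0$ means that $c_i(\partial)(e_if)=0$ for all $i$.

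(b) If $\beta_{i1},\beta_{i2},\ldots\in\C\subseteq T$ are the roots of $c_i$, listed with multiplicity, take $I=\sum_ie_iI_{\beta_{i1}}I_{\beta_{i2}}\cdots$. The direct sum decomposition is given by $f=(f-Ic(\partial)f)+Ic(\partial)f$.
\end{proof}

\subsection{Proof of Theorem B}
(0) Let $\Phi=P(x,z)\exp(xz)$, with $P$ of order $l$. The polynomial $P(x,z)e_i\in R(x)[z]$ has degree $l$. Let $c_i\in\C[z]$ be the monic greatest common divisor of its coordinates in a $\C$-basis of $R(x)$, and put $c=\sum_ic_ie_i$. Then $S(x,z):=P(x,z)c(z)^{-1}$ is polynomial in $z$, and the operator $S=S(x,\partial)\in\D(R)$ satisfies $P=S\,c(\partial)$. Passing from $\Phi$ to $\Phi h$ replaces $c$ by $ch$ and leaves $S$ unchanged. By Lemma~\ref{integrate},
\begin{equation}\label{content}
V_\Phi=\ker c(\partial)\oplus I\big(K(S)\big).
\end{equation}
Here $V_\Phi\cong\bigoplus_i(e_iR)^l$ and $\ker c(\partial)\cong\bigoplus_i(e_iR)^{\deg c_i}$. The Krull--Schmidt theorem gives
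\[
K(S)\cong\bigoplus_i(e_iR)^{d_i},\qquad d_i:=l-\deg c_i=\deg_zS(x,z)e_i .
\]
By Lemmas~\ref{graded} and~\ref{delete}, $K(S)$ has a homogeneous frame in which the label $i$ occurs $d_i$ times. Fix one such frame for each $S$ that arises, and call its polynomial $g^S$. By \eqref{content}, its image under $I$ and the frame of $\ker c(\partial)$ together form a homogeneous frame of $V_\Phi$ in which every label occurs $l$ times. This gives an adelic basis with $g_\Phi=g^Sc$, and these choices are compatible.

For any adelic basis, with polynomial $\sum_i g_ie_i$, we have $V_\Phi\cap R[x]\exp(\alpha x)\cong\bigoplus_i(e_iR)^{n_i}$, where $n_i$ is the multiplicity of $\alpha$ as a root of $g_i$. If the indecomposable modules $e_iR$ are pairwise nonisomorphic, the Krull--Schmidt theorem determines the $n_i$, and hence $g_\Phi$.

(1) Compatibility gives $\pi(\Phi h)=\pi(\Phi)$, so points with a common successor have the same image. Conversely, as in \cite[\S4.5]{HY}, if $\pi(\Phi)=\pi(\Psi)$, then $\Phi g_\Psi z=\Psi g_\Phi z$ is a common successor.

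(2) The coefficient of $\partial^l$ in $P(\partial-\gamma)$ determines $\gamma$, so different $\gamma$ give different successors. The formula for the kernel is Lemma~\ref{integrate} with $S=P$, $c=z-\gamma$ and $I=I_\gamma$. \qed

\section{The embedding $\iota\colon\Gra(R)\hookrightarrow\Grr(R)$}\label{s5}
Theorem C also follows by taking initial values. The outline is that of \cite[\S5]{HY}, where formula \eqref{pairing} and the statement of Lemma~\ref{shift} appear. We prove that lemma by a division with remainder in place of a dimension count.

\subsection{Orthogonal complements}
Differentiate the identity $p(\partial)\exp(\alpha x)=p(\alpha)\exp(\alpha x)$ repeatedly in $\alpha$ and put $x=0$. This yields
\begin{equation}\label{pairing}
\langle p,f\rangle=\big(p(\partial)f\big)(0),\qquad\text{and hence}\qquad
\langle ph,f\rangle=\langle p,h(\partial)f\rangle,
\end{equation}
for $p,h\in R[z]$ and $f\in\QP(R)$.

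\begin{lemma}\label{perp}
Let $V=V_\Phi$ have rank $l$. The left module $V^\perp$ is free, has a free complement of rank $l$ in $R[z]$, and contains $qR[z]$ for some nonzero $q\in\C[z]$. Moreover, $V^\perp$ determines $V$.
\end{lemma}
\begin{proof}
Choose a monic $q\in\C[z]$, of degree $N\ge l$, with $V\subseteq X:=\ker q(\partial)$. By \eqref{split}, $X=V\oplus(X\cap\ker J^l_{x_0})$, and by (F1), $J^N_{x_0}$ identifies the second summand with $R^{N-l}$. So a basis $F_1,\dots,F_l$ of $V$ extends to a basis $F_1,\dots,F_N$ of $X$.

The Wronski matrix of the latter basis is invertible at $0$, again by (F1). The rows of its inverse are the coefficients of a basis $s_1,\dots,s_N$ of the polynomials of degree less than $N$, and $\langle s_i,F_j\rangle=\delta_{ij}$ by \eqref{pairing}. Since $qR[z]$ is orthogonal to $X$, we get
\[
R[z]=\bigoplus_{i=1}^NRs_i\oplus qR[z],\qquad
V^\perp=\bigoplus_{i=l+1}^NRs_i\oplus qR[z].
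\]
This proves the first three claims. Now let $f\in\QP(R)$ be orthogonal to $V^\perp$. All derivatives of $q(\partial)f$ vanish at $0$, so $f\in X$. Then $f=\sum_jF_j\langle s_j,f\rangle\in V$. Thus $V=(V^\perp)^\perp$.
\end{proof}

\begin{lemma}\label{shift}
For all $h\in G$, we have $V_{\Phi h}^\perp=V_\Phi^\perp h$.
\end{lemma}
\begin{proof}
By Lemma~\ref{integrate}(b), $V_{\Phi h}$ contains $\ker h(\partial)$, and $h(\partial)V_{\Phi h}=V_\Phi$. Write $p\in R[z]$ as $p=sh+\sum_{k<\deg h}r_kz^k$. For $f\in\ker h(\partial)$ we have $\langle p,f\rangle=\sum_kr_kf^{(k)}(0)$, and these initial values are arbitrary by (F1). So $p\in V_{\Phi h}^\perp$ forces $p=sh$. By \eqref{pairing}, $sh$ is orthogonal to $V_{\Phi h}$ if and only if $s$ is orthogonal to $V_\Phi$.
\end{proof}

\subsection{Proof of Theorem C}
Let $M=V_\Phi^\perp g_\Phi^{-1}$, let $q$ be as in Lemma~\ref{perp}, and put $\theta=\prod_{i,j}(z-\alpha_{ij})$. From $qR[z]g_\Phi\subseteq qR[z]\subseteq V_\Phi^\perp$ we get $qR[z]\subseteq M$. The polynomial $h=\theta g_\Phi^{-1}$ belongs to $G$, and $\theta M=V_{\Phi h}^\perp$ by Lemma~\ref{shift}. The module $V_{\Phi h}$ has rank $l+\deg h=\deg\theta$. By Lemma~\ref{perp}, $M$ is free and has a free complement of rank $\deg\theta$ in $\theta^{-1}R[z]$. This splitting passes to the quotient by $qR[z]\subseteq M$, so $M\in\Grr(R)$.

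For $\Phi,\Psi\in\Grd(R)$, we have
\begin{align*}
\pi(\Phi)=\pi(\Psi)
&\iff\Phi g_\Psi=\Psi g_\Phi
\iff V_{\Phi g_\Psi}^\perp=V_{\Psi g_\Phi}^\perp\\
&\iff V_\Phi^\perp g_\Psi=V_\Psi^\perp g_\Phi
\iff\widetilde\iota(\Phi)=\widetilde\iota(\Psi).
\end{align*}
The first and last equivalences hold because $G$ is commutative. The second follows from Theorem A and Lemma~\ref{perp}, and the third from Lemma~\ref{shift}. Hence $\iota$ is well defined and injective. \qed

\section{Examples}\label{s6}
In both examples $E_{ij}$ are the $2\times2$ matrix units, $e_1=E_{11}$ and $e_2=E_{22}$.

\begin{example}[Deleting a term]
Let $R$ be the algebra of lower triangular $2\times2$ matrices, and let
\[
P=\partial-\begin{pmatrix}1&0\\x+2&0\end{pmatrix},\qquad
F=\begin{pmatrix}\exp(x)&0\\(x+1)\exp(x)-1&1\end{pmatrix}.
\]
Then $PF=0$ and $F(0)=1$, so $F$ is a basis of $\ker P$. It is not adelic, because $Fe_1$ has components of exponents $1$ and $0$. The coordinate in the proof of Lemma~\ref{delete} is $\lambda(f)=e_1f(0)$, and its values on these components are $e_1$ and $0$. We therefore delete the term $-1$ and obtain the adelic basis
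\[
UE=\begin{pmatrix}1&0\\x+1&1\end{pmatrix}\begin{pmatrix}\exp(x)&0\\0&1\end{pmatrix}.
\]
Formula \eqref{P} returns $P$, which right-divides $\partial(\partial-1)^2$.
\end{example}

\begin{example}[Dependence of $\pi$ on the bases]\label{matrix}
Let $R=M_2(\C)$ and $P=\partial-E_{22}$. Then $\Phi=\exp(xz)\diag(z,z-1)$ is a successor of $\exp(xz)$. Each of the two functions
\[
E_{11}+\exp(x)E_{22},\qquad\exp(x)E_{21}+E_{12}
\]
is an adelic basis of $V_\Phi$. The first gives $g_\Phi=\diag(z,z-1)$ and $\pi(\Phi)=\exp(xz)$. The second gives $g_\Phi=\diag(z-1,z)$ and
\[
\pi(\Phi)=\exp(xz)\diag\Big(\frac z{z-1},\frac{z-1}z\Big)\ne\pi(\exp(xz)).
\]
So Theorem B(1) fails for an arbitrary choice of bases. The construction in Section~\ref{s4} selects the first basis.
\end{example}

\begin{thebibliography}{GUW}

\bibitem[ASS]{ASS} I. Assem, D. Simson and A. Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol.~1}, London Math. Soc. Student Texts 65, Cambridge Univ. Press, 2006.

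\bibitem[BHY]{BHY} B. Bakalov, E. Horozov and M. Yakimov, \emph{Bispectral algebras of commuting ordinary differential operators}, Comm. Math. Phys. \textbf{190} (1997), 331--373.

\bibitem[CL]{CL} E. A. Coddington and N. Levinson, \emph{Theory of ordinary differential equations}, McGraw-Hill, 1955.

\bibitem[DG]{DG} J. J. Duistermaat and F. A. Gr\"unbaum, \emph{Differential equations in the spectral parameter}, Comm. Math. Phys. \textbf{103} (1986), 177--240.

\bibitem[EGR]{EGR} P. Etingof, I. Gelfand and V. Retakh, \emph{Factorization of differential operators, quasideterminants, and nonabelian Toda field equations}, Math. Res. Lett. \textbf{4} (1997), 413--425.

\bibitem[GHY]{GHY} J. Geiger, E. Horozov and M. Yakimov, \emph{Noncommutative bispectral Darboux transformations}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5889--5919; arXiv:1508.07879.

\bibitem[GUW]{GUW} F. Gesztesy, K. Unterkofler and R. Weikard, \emph{On a theorem of Halphen and its application to integrable systems}, J. Math. Anal. Appl. \textbf{251} (2000), 504--526.

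\bibitem[HY]{HY} E. Horozov and M. Yakimov, \emph{Adelic and rational Grassmannians for finite dimensional algebras}, arXiv:2408.04355.

\bibitem[K]{K} A. Kasman, \emph{On factoring an operator using elements of its kernel}, arXiv:1511.08142.

\bibitem[SW]{SW} G. Segal and G. Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES \textbf{61} (1985), 5--65.

\bibitem[Wi1]{Wi1} G. Wilson, \emph{Bispectral commutative ordinary differential operators}, J. Reine Angew. Math. \textbf{442} (1993), 177--204.

\bibitem[Wi2]{Wi2} G. Wilson, \emph{Notes on the vector adelic Grassmannian}, arXiv:1507.00693.

\end{thebibliography}

\end{document}
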